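\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[Hausdorff spaces with the fixed point property]{Hausdorff spaces with the fixed point property in every weak homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmak showed that each connected compact CW-complex has a finite, non-Hausdorff model with the fixed point property. We prove that every non-empty topological space is weak homotopy equivalent to a Hausdorff space with the fixed point property. For a countable CW-complex this space can be a metric continuum. It can be compact in all cases if and only if there are no measurable cardinals. The word ``weak'' cannot be omitted: we exhibit a connected compact polyhedron whose homotopy type contains no topological space with the fixed point property.
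\end{abstract}

\maketitle

The fixed point property of a space $X$ is the requirement that no continuous map $X\to X$ moves every point. Barmak \cite[Theorem 1]{Bar} found a space with this property in the weak homotopy type of each connected compact CW-complex. His spaces are finite, so they are not Hausdorff unless they are a point. In this note we remove both hypotheses on the complex and obtain Hausdorff spaces.

\begin{teo} \label{main}
For every non-empty CW-complex $K$ there are a Hausdorff space $X$ with the fixed point property and a weak homotopy equivalence $K\to X$. Moreover:
\begin{enumerate}
\item If the cardinality of $K$ is non-measurable, $X$ can be chosen compact.
\item If $K$ has countably many cells, or is weak homotopy equivalent to some compact metrizable space, $X$ can be chosen compact and metrizable. In the first case, if $\dim K\le d$ with $d\ge 1$, we can also have $\dim X\le d+1$.
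\end{enumerate}
\end{teo}

A set is \textit{non-measurable} if every countably complete ultrafilter on it is principal. Countable sets are non-measurable, and the property passes to subsets, power sets and countable unions \cite[Chapter 12]{GJ}. It is consistent with ZFC that every set is non-measurable. Prze\'zdziecki \cite{Prz} proved that if a measurable cardinal exists, then some group is not the fundamental group of any compact Hausdorff space. Since every space has a CW-approximation, we deduce the following

\begin{coro} \label{medibles}
Every non-empty space is weak homotopy equivalent to a compact Hausdorff space with the fixed point property if and only if there are no measurable cardinals.
\end{coro}

Barmak points out that polyhedra do not suffice for his theorem, by results of Lopez \cite{Lop} and Waggoner \cite{Wag}. We will see that three other natural strengthenings of Theorem \ref{main} are false. The first counterexample applies to Barmak's theorem as well.

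\begin{teo} \label{limites}
\ \begin{enumerate}
\item There is a connected compact polyhedron $K$ such that no topological space homotopy equivalent to $K$ has the fixed point property.
\item No locally path-connected metrizable space weak homotopy equivalent to $S^1$ has the fixed point property.
\item There is a connected $2$-dimensional CW-complex $K$ such that no metrizable space weak homotopy equivalent to $K$ has the fixed point property.
\end{enumerate}
\end{teo}

Compact models of non-compact complexes have been studied without reference to fixed points. Keesling and Rudyak \cite{KR} realized every group of non-measurable cardinality as the fundamental group of a compact Hausdorff space, Prze\'zdziecki \cite{Prz} made this space path-connected, and Virk \cite{Vir} constructed compact metric models for countable groups and complexes. Our use of the Stone--\v{C}ech compactification comes from \cite{KR} and is in the spirit of \cite{Prz}. Theorem \ref{main} does not recover the finiteness of the spaces in \cite{Bar}, and we do not know whether $X$ can be chosen regular when $K$ has measurable cardinality.

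Here is the idea for a compact complex $K$. Stretch the cone on $K$ along a topologist's sine curve, so that no path reaches its vertex. Add a sequence of ordinary cones converging to the stretched one, each along its own sine curve, and then cone off the union of the curves. Spheres cannot pass to the limit, so the resulting space $X$ has the weak homotopy type of $K$. On the other hand, arbitrarily small displacements push $X$ into contractible polyhedra, and this produces fixed points. For countable complexes we use a telescope in place of the cylinder on $K$. For larger ones a sequence of approximations is not enough, and we index them by a Cantor cube. Finally, for complexes of arbitrary cardinality we give up compactness and attach a long ray whose final segments are dense.

\medskip

All maps are continuous. We write $I=[0,1]$, $\cc=2^{\aleph_0}$, and $CD$ for the cone on a space $D$. We will use the following \textit{gluing principle}, a consequence of \cite[Corollary 4K.2]{Hat}: a map between two diagrams of the form $Y\leftarrow D\to Y'$ which consists of three weak equivalences induces a weak equivalence of double mapping cylinders. In particular this holds for mapping cones.

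The next argument is familiar from the theory of approximate absolute retracts (see \cite{Cla}).

\begin{lema} \label{aprox}
Let $X$ be a Hausdorff space. Suppose that each neighborhood of the diagonal in $X\times X$ contains the graph of a map $a:X\to X$ whose image lies in a subspace with the fixed point property. Then $X$ has the fixed point property.
\end{lema}
\begin{proof}
If $f:X\to X$ has no fixed point, $\{(x,y) \mid x\neq f(y)\}$ is a neighborhood of the diagonal. Choose $a$ for it, so that $fa$ has no fixed point, and let $P\supseteq a(X)$ have the fixed point property. The map $af|_P:P\to P$ fixes some $y$. Then $fa$ fixes $f(y)$, a contradiction.
\end{proof}

Let $A$ and $B$ be disjoint sets, let $Q=I^A$ and let $S$ be a non-empty closed subset of $\{0,1\}^B$. For a finite set $F\subseteq A\cup B$, let $p_F$ be the map which replaces by $0$ all the coordinates outside $F$. It acts on $Q$, on $\{0,1\}^B$ and on their product. The fiber of a set $E\subseteq Q\times S$ over $s\in S$ is $E(s)=\{x\in Q \mid (x,s)\in E\}$.

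\begin{defi}
A \textit{tower} is a sequence $E_0\subseteq E_1\subseteq \ldots$ of closed subsets of $Q\times S$ containing $\{0\}\times S$. It is \textit{tame} if, for every $m$, each finite subset of $A\cup B$ is contained in a finite set $F$ with the following property: for all $n\le m$, the set $p_F(E_n)$ is contained in $E_n$ and is a finite union of simplices of $\rr^F$. The \textit{telescope} over $s\in S$ is
$$T(s)=\{(x,t)\in Q\times [0,\infty) \mid x\in E_{\lfloor t\rfloor}(s)\}.$$
\end{defi}

The part $t\le n$ of $T(s)$ strongly deformation retracts to its end $E_n(s)\times \{n\}$, and every compact subset of $T(s)$ lies in one of these parts. Hence the set of path components and the homotopy groups of $T(s)$ are the colimits of those of the spaces $E_n(s)$.

\begin{prop} \label{torre}
Let $(E_n)$ be a tame tower and let $s_0\in S$. Suppose that $T(s)$ is weakly contractible for every $s\neq s_0$. Then there are a compact Hausdorff space $X$ with the fixed point property and a weak equivalence $T(s_0)\to X$. If $A$ and $B$ are countable, $X$ is metrizable.
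\end{prop}
\begin{proof}
\textbf{First part: The space $X$}

Let $\Sigma\subseteq [0,\infty]\times [-1,1]$ be the union of the curve $R=\{(t,\sin t)\mid 0\le t<\infty\}$ and the arc $J=\{\infty\}\times [-1,1]$. It is compact, and its path components are $R$ and $J$. Let $\Omega=\{1,2,\ldots,\infty\}\subseteq [0,\infty]$ and $D=\Sigma\times S\times \Omega$. We write the points of $D$ as $\delta=(t,u,s,j)$. With the convention $e^{-\infty}=0$, the function
$$\mu(t,j)=\max\{e^{-t}-e^{-j},0\}$$
is continuous on $[0,\infty]\times \Omega$. Define $Y\subseteq Q\times D$ by
$$Y=(\{0\}\times D)\cup \{(\mu(t,j)x,\delta) \mid \delta=(t,u,s,j)\in D,\ t<\infty,\ x\in E_{\lfloor t\rfloor}(s)\}.$$
Since the $E_n$ are compact and increase with $n$, the part of $Y$ with $t\le n$ is compact for each $n$. If $(y,\delta)\in Y$, all the coordinates of $y$ are at most $e^{-t}$, so the limit points of $Y$ with $t=\infty$ lie in $\{0\}\times D$. Thus $Y$ is compact.

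Identify $D$ with $\{0\}\times D$ and let $X=Y\cup CD$ be the mapping cone of $D\hookrightarrow Y$. It is a closed subspace of $Q\times CD$. Hence it is compact Hausdorff, and it is metrizable if $A$ and $B$ are countable.

\textbf{Second part: The weak homotopy type of $X$}

A map from a path-connected space to $Y$ has its image over a single path component of $D$. The parts of $Y$ over these components are as follows.

\noindent -Over $J\times \{s\}\times \{j\}$ we have an arc.

\noindent -Over $R\times \{s\}\times \{\infty\}$ we have a copy of $T(s)$.

\noindent -Over $R\times \{s\}\times \{j\}$, with $j<\infty$, we have the part $t\le j$ of $T(s)$ with its end collapsed to a point, and a half-line attached to that point. This space is contractible.

So all these parts are weakly contractible, except perhaps the copy of $T(s_0)$. Let $\Delta$ be a discrete space with one point in each path component of $D$, let $\delta_0\in \Delta$ be the point which lies in that copy, and let $Y'=T(s_0)\sqcup (\Delta\smallsetminus \{\delta_0\})$. The natural maps $\Delta\to D$ and $Y'\to Y$ are weak equivalences. The mapping cone of $\Delta\to Y'$ is $T(s_0)$ with a tree attached at one point. By the gluing principle, $T(s_0)\to X$ is a weak equivalence.

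\textbf{Third part: Approximating the identity of $X$}

Take $m\ge 1$ and a set $F$ as in the definition of tameness. Note that $p_F(S)\subseteq S$. Choose $c\in 2\pi\zz$ with $c-\pi/2>m$, and let $\Sigma'$ be the arc of $\Sigma$ given by $t\le c+\pi/2$. There is a retraction $\rho:\Sigma\to \Sigma'$ with $\rho(t,u)=(c+\arcsin u,u)$ for $t\ge c-\pi/2$. Define $r:D\to D$ by
$$r(t,u,s,j)=(\rho(t,u),\,p_F(s),\,\min\{j,m\}).$$
Its image $D'=\Sigma'\times p_F(S)\times \{1,\ldots ,m\}$ is a finite disjoint union of arcs.

Let $\nu(t,j)$ be $1$ if $j\le m$, be $\mu(t,m)/\mu(t,j)$ if $j>m$ and $t\le m$, and be $0$ if $j>m$ and $t\ge m$. This function is continuous and $\nu(t,j)\mu(t,j)=\mu(t,\min\{j,m\})$. For $(y,\delta)\in Y$ put
$$a(y,\delta)=(\nu(t,j)p_F(y),\,r(\delta)).$$
If $y=\mu(t,j)x$ with $x\in E_{\lfloor t\rfloor}(s)$, the first entry is $\mu(t,\min\{j,m\})p_F(x)$. For $t\ge m$ this is $0$. For $t<m$, $\rho$ fixes $(t,u)$ and $p_F(x,s)\in E_{\lfloor t\rfloor}$. Therefore $a$ maps $Y$ into $Y$. It agrees with $r$ on $D$, so the cone of $r$ extends it to a map $a:X\to X$.

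The image of $a$ lies in the union $P\subseteq X$ of $CD'$ and the finitely many sets
$$P_{s,j}=\{(\mu(t,j)x,t,\sin t,s,j)\mid 0\le t\le j,\ (x,s)\in p_F(E_{\lfloor t\rfloor})\},$$
where $s\in p_F(S)$ and $1\le j\le m$. Each $P_{s,j}$ is a finite telescope of compact polyhedra with a cone attached along its end, so it is a contractible compact polyhedron. These sets are pairwise disjoint and each meets $CD'$ in an arc, which is a subpolyhedron of both. Thus $P$ is a contractible compact polyhedron, and it has the fixed point property by the Lefschetz theorem.

The map $a$ does not change $u$, the cone parameter or the coordinates of $s$ in $F$. It changes the coordinates of $y$ in $F$ by at most $e^{-m}$, and it moves $t$ and $j$ only within $[m,\infty]$. Now $X$ is a quotient of the compact space $Y\sqcup (D\times I)$, and $a$ is induced by a self-map of this space. These estimates show that this self-map is as close to the identity as we wish, in the product uniformity, once $m$ and $F$ are large. So any given neighborhood of the diagonal of $X$ contains the graph of some $a$, and Lemma \ref{aprox} applies.
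\end{proof}

\begin{coro} \label{metrico}
Let $K$ be either a non-empty countable CW-complex or a non-empty compact metrizable space. Then $K$ is weak homotopy equivalent to a compact metrizable space $X$ with the fixed point property. If $K$ is a countable complex of dimension at most $d$, with $d\ge 1$, we can have $\dim X\le d+1$.
\end{coro}
\begin{proof}
Let $A=\{1,2,\ldots\}$. Suppose first that $K$ is a countable complex. By \cite[Theorem 2C.5]{Hat} we may assume it is simplicial, with vertices $v_0,v_1,\ldots$ Take $B=\emptyset$, so that $S$ is a point. Place $v_0$ at $0\in Q$ and $v_i$ at the $i$-th basis vector, and let $E_n$ be the full subcomplex on the vertices $v_i$ with $i\le n$. If $F\supseteq \{1,\ldots,m\}$, then $p_F$ is the identity on $E_m$. So the tower is tame, and its telescope is homotopy equivalent to $K$. The space $X$ of Proposition \ref{torre} is a countable union of compact polyhedra, namely pieces of telescopes, arcs and cones on arcs. If $\dim K\le d$ they have dimension at most $d+1$, and so does $X$ by the countable closed sum theorem.

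Suppose now that $K$ is compact metrizable. Using countably many functions $K\to I$ which separate points and vanish at a chosen point, embed $K$ in $Q$ so that $0\in K$. For $k\ge 0$ let $K_k$ be the union of those boxes
$$\prod_{i\le k}[l_i2^{-k},(l_i+1)2^{-k}]\times \prod_{i>k}I \qquad (l_i\in \zz,\ 0\le l_i<2^k)$$
which meet $K$. These sets decrease, and their intersection is $K_\infty=K$. Let $B$ be a copy of $A$ and let $S=\{s^0,s^1,\ldots,s^\infty\}$, where $s^k$ has its first $k$ coordinates equal to $1$ and the others equal to $0$. Define $E_n(s^k)=Q$ for $k\le n$ and $E_n(s^k)=K_k$ for $k>n$.

The fibers of $E_n$ decrease with $k$ and the fiber over $s^\infty$ is the intersection of the others, so $E_n$ is closed. For $k$ finite, $E_n(s^k)$ is a finite union of boxes which restrict only the first $k$ coordinates. Hence, if $F$ consists of the first $l$ elements of $A$ and of $B$, then
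$$p_F(E_n)=\bigcup_{k\le l}p_F(E_n(s^k))\times \{s^k\}$$
is a polyhedron contained in $E_n$. The tower is therefore tame. Finally, $T(s^k)$ is weakly contractible for $k$ finite and $T(s^\infty)=K\times [0,\infty)$. Apply Proposition \ref{torre} with $s_0=s^\infty$.
\end{proof}

\begin{obs}
The bound on the dimension is optimal for $d=1$. If a compact metrizable space $X$ has an essential loop, the image of the loop is a Peano continuum which is not a dendrite, so it contains a simple closed curve. If $\dim X\le 1$, then $X$ retracts to that curve and lacks the fixed point property. We do not know whether the bound is optimal for $d\ge 2$.
\end{obs}

To place an uncountable complex in a tower we first have to compactify it. The following is a relative form of the observation on which \cite{KR} is based. We use Kat\v{e}tov's theorem \cite{Kat} (see also \cite{KR}) that a paracompact Hausdorff space $W$ of non-measurable cardinality is realcompact. This means that for each $z\in \beta W\smallsetminus W$ there is a map $W\to [0,\infty)$ whose extension $\beta W\to [0,\infty]$ is infinite at $z$.

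\begin{lema} \label{beta}
Let $G$ be a compact Hausdorff space, let $(C,P)$ be a CW-pair of non-measurable cardinality, and let $Z$ be obtained by attaching $C$ to $G$ along a map $P\to G$. Then $Z$ is a normal Hausdorff space and it is a union of path components of $\beta Z$.
\end{lema}
\begin{proof}
The first assertion holds for any adjunction of normal Hausdorff spaces along a closed subspace. Suppose that $\gamma$ is a path in $\beta Z$ from a point of $Z$ to a point $z\notin Z$. Intersect $Z$ with a closed neighborhood of $z$ disjoint from $G$. We obtain a closed set $W\subseteq Z$ which has $z$ in its closure and is homeomorphic to a closed subspace of $C$. Thus $W$ is paracompact, and by normality its closure in $\beta Z$ is $\beta W$. By the theorems of Kat\v{e}tov and Tietze there is a map $v:\beta Z\to [0,\infty]$ which is finite on $Z$ and infinite at $z$.

The bounded function $\sin v$ on $Z$ extends to $\beta Z$. By density the extension equals $\sin v$ wherever $v$ is finite. But then it has no limit along $\gamma$ as we approach the first time at which $v\gamma$ is infinite, a contradiction.
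\end{proof}

\begin{teo} \label{compacto}
A non-empty CW-complex $K$ of non-measurable cardinality is weak homotopy equivalent to a compact Hausdorff space with the fixed point property.
\end{teo}
\begin{proof}
\textbf{First part: An inductive construction}

We define non-measurable sets $A_0\subseteq A_1\subseteq \ldots$ and $B_0\subseteq B_1\subseteq \ldots$ Write $Q_n=I^{A_n}$ and $S_n=\{0,1\}^{B_n}$. We regard $Q_n$ as a subspace of $Q_{n+1}$ by adding zero coordinates, and $\uno$ denotes the point of a Cantor cube with all coordinates equal to $1$. At the same time we define a closed set $G_n\subseteq Q_n\times S_n$ containing $\{0\}\times S_n$, a space $Z_n$ obtained from $G_n$ as in Lemma \ref{beta}, and a map $q_n:Z_n\to S_n$ which extends the projection of $G_n$. We write $Z_n(s)=q_n^{-1}(s)$.

To begin with, $A_0=B_0=\emptyset$, $Z_0=K$, and the one-point space $G_0$ is a vertex of $K$. Suppose that stage $n$ has been defined.

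Extend to $\beta Z_n$ the coordinate functions $G_n\to I$ indexed by $A_n$. Add as new coordinates all the maps $\beta Z_n\to I$ which vanish on $G_n$, and let $A_{n+1}$ be the resulting index set. Together with the extension of $q_n$, these functions separate points. They identify $\beta Z_n$ with a closed subset of $Q_{n+1}\times S_n$, by a map which is the inclusion on $G_n$.

Call an open subset of a product \textit{basic} if it is defined by restricting finitely many coordinates, each to a relatively open interval of $I$ or to one value in $\{0,1\}$. Let $\uu_n$ be the set of basic open subsets of $Q_{n+1}\times S_n$ which are disjoint from $\beta Z_n$, and let $B_{n+1}=B_n\sqcup \uu_n$. Define
$$G_{n+1}=\{(x,s)\in Q_{n+1}\times S_{n+1} \mid (x,s|_{B_n})\notin U \text{ for all } U\in \uu_n \text{ with } s_U=1\}.$$
This set is closed, and for each $s\in S_{n+1}$ we have
\begin{equation} \label{intercala}
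G_n(s|_{B_n})\subseteq Z_n(s|_{B_n})\subseteq G_{n+1}(s).
\end{equation}
The members of $\uu_n$ cover the complement of $\beta Z_n$, so $G_{n+1}(\uno)=(\beta Z_n)(\uno)$. By Lemma \ref{beta}, $Z_n(\uno)$ is a union of path components of $G_{n+1}(\uno)$.

For $s\in S_{n+1}$, $s\neq \uno$, let $P_s\to G_{n+1}(s)$ be the CW-approximation given by the singular complex. Let $P_{\uno}\to G_{n+1}(\uno)$ consist of the analogous approximation of $G_{n+1}(\uno)\smallsetminus Z_n(\uno)$ and of one additional point, which is mapped to $0\in Z_n(\uno)$. Attach the disjoint union of the cones $CP_s$ to $G_{n+1}$ along these maps. This is $Z_{n+1}$, and $q_{n+1}$ takes the value $s$ on $CP_s$. All the sets used are non-measurable. The fiber $Z_{n+1}(s)$ is the mapping cone of $P_s\to G_{n+1}(s)$, so the gluing principle gives:
\begin{enumerate}
\item[(a)] $Z_{n+1}(s)$ is weakly contractible if $s\neq \uno$.
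\item[(b)] The inclusion $Z_n(\uno)\to Z_{n+1}(\uno)$ is a weak equivalence.
\end{enumerate}

\textbf{Second part: The tower}

Let $A=\bigcup A_n$, $B=\bigcup B_n$, $S=\{0,1\}^B$ and
$$E_n=\{(x,s)\in Q_n\times S \mid (x,s|_{B_n})\in G_n\}\subseteq I^A\times S.$$
By (\ref{intercala}) this is a tower, and the spaces $E_n(s)$ are interleaved with the spaces $Z_n(s|_{B_n})$. If $s\neq \uno$, then $s|_{B_n}\neq \uno$ for large $n$, and $T(s)$ is weakly contractible by (a). By (b), the map $K=Z_0(\uno)\to T(\uno)$, $x\mapsto (x,1)$, is a weak equivalence. In view of Proposition \ref{torre}, it remains to check tameness.

Each $U\in \uu_n$ is defined by finitely many coordinates in $A_{n+1}\cup B_n$, and those in $B_n$ belong to sets $\uu_k$ with $k<n$. Therefore any finite subset of $A\cup B$ lies in a finite set $F$ which contains the defining coordinates of every $U\in F\cap B$. We claim that this $F$ works for all the $E_n$. This is clear for $E_0=\{0\}\times S$.

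Let $(x,s)\in E_{n+1}$ and write $p_F(x,s)=(x',s')$. If $U\in \uu_n$ and $s'_U=1$, then $U\in F$ and $s_U=1$, so $(x,s|_{B_n})\notin U$. Since $p_F$ does not alter the coordinates which define $U$, also $(x',s'|_{B_n})\notin U$. Thus $p_F(E_{n+1})\subseteq E_{n+1}$. It follows that $p_F(E_{n+1})$ is the set of points of $E_{n+1}$ whose coordinates outside $F$ vanish. This is the complement in $I^{F\cap A_{n+1}}\times \{0,1\}^{F\cap B}$ of finitely many basic open sets, one for each $U\in F\cap \uu_n$. So it is a finite union of closed boxes.
\end{proof}

By the theorem of Prze\'zdziecki, no compact construction can deal with complexes of measurable cardinality. For these we use a different source of fixed points, the closing-off argument which shows that an unbounded self-map of a long ray fixes an ordinal.

\begin{proof}[Proof of Theorem \ref{main}]
A CW-complex which is weak homotopy equivalent to a space admits a weak equivalence into it. So (1) and (2) follow from Theorem \ref{compacto} and Corollary \ref{metrico}. Now let $K$ be any non-empty CW-complex.

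Take a regular cardinal $\lambda$ greater than $\cc$ and than the cardinality of $K$. Let $L=\lambda\times [0,1)$ with the topology of the lexicographic order. We write $\alpha+\theta$ for $(\alpha,\theta)$ and $\alpha$ for $(\alpha,0)$. The image in $L$ of a sphere of positive dimension is a metrizable ordered continuum, so it is an arc or a point. Hence the path components of $L$ are weakly contractible. Choose an ordinal in each of them and join it by an edge to a fixed vertex $k_0\in K$. The resulting space $Y$ is Hausdorff and has cardinality $\lambda$. By the gluing principle, $K\hookrightarrow Y$ is a weak equivalence.

For $\beta<\lambda$ let $Y_\beta$ be the union of $K$, the interval $[0,\beta]\subseteq L$ and the edges which end in this interval. A subset of $Y$ is \textit{bounded} if it lies in some $Y_\beta$ or, equivalently, if its cardinality is less than $\lambda$. There is a function $\varphi:\lambda\to Y$ with all fibers unbounded and such that $\varphi(\alpha)\in Y_\alpha$ for every $\alpha$. Indeed, partition $\lambda$ into unbounded sets $\Lambda_y$, $y\in Y$. For $\alpha\in \Lambda_y$ put $\varphi(\alpha)=y$ if $y\in Y_\alpha$, and $\varphi(\alpha)=k_0$ otherwise.

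Let $X$ be the set $Y$ with the following coarser topology. A set $U$ is open in $X$ if it is open in $Y$ and, for each $y\in U$, it contains $\alpha+\frac12$ for all sufficiently large $\alpha\in \varphi^{-1}(y)$. Every final segment of $L$ is then dense in $X$.

Given $U$ open in $Y$ and $\beta<\lambda$, define $U^\beta$ as follows. First remove from $U$ the final segment of $L$ which begins at $\beta$. Then, by recursion on $\alpha\ge \beta$, add the open interval $(\alpha,\alpha+1)$ if and only if $\varphi(\alpha)$ belongs to the set constructed so far. Since $\varphi(\alpha)\in Y_\alpha$, this happens if and only if $\varphi(\alpha)\in U^\beta$. Therefore $U^\beta$ is open in $X$. It agrees with $U$ on $Y_\gamma$ for $\gamma<\beta$. If $U$ and $V$ are disjoint, so are $U^\beta$ and $V^\beta$, by induction on $\alpha$. It follows that $X$ is Hausdorff and that $X$ and $Y$ induce the same topology on bounded sets. Images of disks and spheres are bounded, so the identity $Y\to X$ is a weak equivalence.

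Let $f:X\to X$ be a map. Its restriction to $L$ is continuous for the order topology. Suppose first that $f(L)$ is bounded. By regularity of $\lambda$, some fiber of $f|_L$ is unbounded. Two closed unbounded subsets of $L$ always meet, at the limit of an increasing sequence which alternates between them. So the other fibers are bounded, and so is their union. Then $f$ is constant on a final segment of $L$. This segment is dense and $X$ is Hausdorff, so $f$ is constant and has a fixed point.

Suppose now that $f(L)$ is unbounded. Since $f([0,\beta])$ is bounded for each $\beta$, there are ordinals $\beta_0<\beta_1<\ldots$ and points $t_n\in (\beta_n,\beta_{n+1}]$ with $f(t_n)\in Y_{\beta_{n+1}}\smallsetminus Y_{\beta_n}$. Let $\beta=\sup \beta_n<\lambda$. Then $t_n\to \beta$, so $f(t_n)\to f(\beta)$ in $X$. The convergence also holds in $Y$, because countable sets are bounded. A compact subset of $Y$ meets only finitely many of the open edges we attached, and each of them contains at most one point $f(t_n)$. Hence $f(t_n)\in (\beta_n,\beta_{n+1}]$ for almost all $n$, and $f(\beta)=\beta$.
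\end{proof}

We finish with the three counterexamples. The first one uses a cup product argument in the style of Lusternik and Schnirelmann, and the third one borrows from model theory the use of indiscernible sequences.

\begin{proof}[Proof of Theorem \ref{limites}]
\textbf{First part: Homotopy equivalences}

Divide $S^1$ into three closed arcs $I_2,I_3,I_4$ of length $2\pi/3$, choose a base point $*$ in each sphere, and let
$$K=\{(z,x_2,x_3,x_4)\in S^1\times S^2\times S^3\times S^4 \mid x_k=* \text{ whenever } z\notin I_k\}.$$
This is a connected compact polyhedron. Let $v:K\to S^1$ be the first projection, and let $a_k\in H^k(K;\qq)$ be the pullback of a generator under the projection to $S^k$, for $k=2,3,4$. The union of the subspaces $I_k\times S^k$ is homotopy equivalent to $S^1\vee S^2\vee S^3\vee S^4$, and $K$ is obtained from it by attaching cells of dimensions $5$, $6$ and $7$. Therefore $a_k$ spans $H^k(K;\qq)$. The class $a_k$ vanishes on the complement of $v^{-1}(I_k)$. For $k\neq l$ we have $a_ka_l\neq 0$, because the fiber of $v$ over the point $I_k\cap I_l$ is $S^k\times S^l$.

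Let $X$ be any space with maps $g:K\to X$ and $p:X\to K$ such that $pg\simeq 1_K$, and put $w=vpg$. Then $a_k=(pg)^*a_k$ vanishes on the complement of the compact set $w^{-1}(I_k)$. Let $U_k\supseteq I_k$ be an open arc of length less than $\pi$. The components of $w^{-1}(U_k)$ are open and path-connected, and they cut $w^{-1}(I_k)$ into finitely many disjoint compact sets $N$. By excision,
$$H^k(K,K\smallsetminus w^{-1}(I_k);\qq)=\bigoplus_N H^k(K,K\smallsetminus N;\qq).$$
So $a_k$ is a sum of classes, each vanishing on the complement of one $N$. Since $H^k(K;\qq)$ has dimension one, $a_k$ itself vanishes on the complement of one of these sets, say $N_k$. Let $V_k$ be the component of $w^{-1}(U_k)$ which contains $N_k$.

If $N_k\cap N_l=\emptyset$ for some $k\neq l$, then $K$ is the union of an open set where $a_k$ vanishes and an open set where $a_l$ vanishes, and $a_ka_l=0$. So the sets $V_k$ meet pairwise, and there is a loop $\gamma:S^1\to K$ with $\gamma(I_k)\subseteq V_k$ for each $k$. The points $z$ and $w\gamma(z)$ always lie in a common arc $U_k$, so they are never antipodal. Define $f:X\to X$ by $f(x)=g\gamma(-vp(x))$. If $f(x)=x$, then $z=-vp(x)$ satisfies $w\gamma(z)=vp(x)=-z$. Hence $f$ has no fixed point.

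\textbf{Second part: Local connectedness}

Let $X$ be locally path-connected, metrizable and weak homotopy equivalent to $S^1$. By a theorem of Higman \cite{Hig} (see also \cite{Eda}), a homomorphism from the fundamental group of the Hawaiian earring to $\zz$ is trivial on all but finitely many of its circles. So no point of $X$ is the base of arbitrarily small essential loops, and $X$ has a universal covering. This is a principal $\zz$-bundle over a paracompact space, and its classifying map $p:X\to S^1$ induces an isomorphism on $\pi_1$ and on $H_1$.

Cover $S^1$ by open arcs $U_i$, $i\in \zz/4$, so that consecutive ones meet in an arc and opposite ones are disjoint. Let $\Gamma$ be the graph with a vertex for each path component of each $p^{-1}(U_i)$ and an edge for each path component of each $p^{-1}(U_i\cap U_{i+1})$, with incidence given by inclusion. The Mayer--Vietoris sequence of $p^{-1}(U_0\cup U_2)$ and $p^{-1}(U_1\cup U_3)$ gives an epimorphism $H_1(X)\to H_1(\Gamma)$. The analogous graph for the identity of $S^1$ is a square. By naturality, the composition of this epimorphism with the map from $H_1(\Gamma)$ to $H_1$ of the square is identified with $p_*$. So both maps are isomorphisms. Thus $\Gamma$ has a unique circuit $V_1,\ldots,V_m$, and $m\ge 4$. By uniqueness, non-consecutive sets $V_i$ are disjoint and consecutive ones are joined by a single edge.

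Choose points $x_i\in V_{i-1}\cap V_i$ and arcs $\alpha_i\subseteq V_i$ from $x_i$ to $x_{i+1}$, with indices modulo $m$. Replace each $\alpha_i$ in turn by a minimal subarc which meets the disjoint sets $\alpha_{i-1}$ and $\alpha_{i+1}$. The union of the new arcs is a simple closed curve $C$ whose class is sent to the circuit of $\Gamma$. Hence $p|_C$ has degree $\pm 1$, and there is a map $w:C\to \rr$ such that $\theta=p\,e^{iw}:C\to S^1$ is a homeomorphism. Extend $w$ to $X$. Then $\theta^{-1}\circ (p\,e^{iw})$ is a retraction of $X$ onto $C$, so $X$ lacks the fixed point property.

\textbf{Third part: Metrizability}

Let $\kappa=\beth_4^+$. By the Erd\H{o}s--Rado theorem \cite{ER}, for every coloring of the $4$-element subsets of $\kappa$ with $\cc$ colors there is an infinite set all of whose $4$-element subsets have the same color. Let $K$ be the $2$-complex of the presentation
$$\langle x_\alpha,y_\alpha\ \ (\alpha<\kappa) \mid x_\alpha y_\beta=y_\beta x_\alpha\ \ (\alpha<\beta)\rangle .$$
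If $\alpha\ge \beta$, then $x_\alpha$ and $y_\beta$ do not commute, since killing the other generators leaves the free group on these two.

Let $(X,d)$ be a metric space weak homotopy equivalent to $K$. Represent $x_\alpha$ and $y_\alpha$ by based loops $\xi_\alpha$ and $\eta_\alpha$ in $X$. For $\alpha<\beta$ choose a map $\tau_{\alpha,\beta}$ from the torus $M=S^1\times S^1$ to $X$ which restricts to $\xi_\alpha$ on $C_1=S^1\times \{*\}$ and to $\eta_\beta$ on $C_2=\{*\}\times S^1$. Color the set $\{\alpha<\beta<\alpha'<\beta'\}$ with the continuous function
$$(u,u')\mapsto d(\tau_{\alpha,\beta}(u),\tau_{\alpha',\beta'}(u'))$$
on $M\times M$. There are only $\cc$ such functions. So there is an increasing sequence of ordinals, which we rename $0,1,2,\ldots$, for which this function is always the same, say $\delta$. The triangle inequality for $\tau_{0,1}(u)$, $\tau_{2,3}(u)$ and $\tau_{4,5}(u')$ gives $\delta(u,u)\le 2\delta(u,u')$.

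Let $N=\{u\in M\mid \delta(u,u)=0\}$, the closed set on which $\tau_{0,1}$ and $\tau_{2,3}$ agree. We claim that some component of $M\smallsetminus N$ meets both $C_1$ and $C_2$. Otherwise, let $W$ be the union of the components which meet $C_1$. The maps $\tau_{2,3}$ on $W\cup N$ and $\tau_{0,1}$ on $M\smallsetminus W$ are defined on closed sets and agree on their intersection $N$. They glue to a map $M\to X$ which is $\xi_2$ on $C_1$ and $\eta_1$ on $C_2$. This is impossible, as $x_2$ and $y_1$ do not commute.

Hence there is a path $c$ in $M\smallsetminus N$ from $C_1$ to $C_2$. Let $\varepsilon>0$ be half the minimum of $\delta(u,u)$ along $c$. Define $\gamma:[0,\infty)\to X$ on each interval $[n,n+1]$ as the path $\tau_{n,n+2}\,c$ followed by the reverse of $\tau_{n+1,n+2}\,c$. These paths fit together, and the inequality above shows that $d(\gamma(t),\gamma(t'))\ge \varepsilon$ whenever $|t-t'|\ge 4$. Put
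$$w(x)=\sup_{t\ge 0}\,(t+1)\max\{0,\,1-3d(x,\gamma(t))/\varepsilon\}.$$
On any open ball of radius $\varepsilon/6$, only a bounded set of values of $t$ contributes to the supremum. So $w:X\to [0,\infty)$ is well-defined and continuous. Moreover, $w\gamma(t)\ge t+1$ for every $t$. Thus $w\gamma$ has no fixed point, and neither does $\gamma w:X\to X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} J.A. Barmak. \textit{The fixed point property in every weak homotopy type}. arXiv:1307.1722.

\bibitem{Cla} M.H. Clapp. \textit{On a generalization of absolute neighborhood retracts}. Fund. Math. 70(1971), 117-130.

\bibitem{Eda} K. Eda. \textit{Free $\sigma$-products and noncommutatively slender groups}. J. Algebra 148(1992), 243-263.

\bibitem{ER} P. Erd\H{o}s, R. Rado. \textit{A partition calculus in set theory}. Bull. Amer. Math. Soc. 62(1956), 427-489.

\bibitem{GJ} L. Gillman, M. Jerison. \textit{Rings of continuous functions}. Graduate Texts in Mathematics 43, Springer, New York-Heidelberg, 1976.

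\bibitem{Hat} A. Hatcher. \textit{Algebraic Topology}. Cambridge University Press, Cambridge, 2002.

\bibitem{Hig} G. Higman. \textit{Unrestricted free products, and varieties of topological groups}. J. London Math. Soc. 27(1952), 73-81.

\bibitem{Kat} M. Kat\v{e}tov. \textit{Measures in fully normal spaces}. Fund. Math. 38(1951), 73-84.

\bibitem{KR} J.E. Keesling, Y.B. Rudyak. \textit{On fundamental groups of compact Hausdorff spaces}. Proc. Amer. Math. Soc. 135(2007), 2629-2631.

\bibitem{Lop} W. Lopez. \textit{An example in the fixed point theory of polyhedra}. Bull. Amer. Math. Soc. 73(1967), 922-924.

\bibitem{Prz} A. Prze\'zdziecki. \textit{Measurable cardinals and fundamental groups of compact spaces}. Fund. Math. 192(2006), 87-92.

\bibitem{Vir} \v{Z}. Virk. \textit{Realizations of countable groups as fundamental groups of compacta}. arXiv:0810.3412.

\bibitem{Wag} R. Waggoner. \textit{A fixed point theorem for $(n-2)$-connected $n$-polyhedra}. Proc. Amer. Math. Soc. 33(1972), 143-145.

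\end{thebibliography}
\end{document}
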